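\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\mr}{RM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Dt}{D_{\mathrm{tor}}}
\newcommand{\dpr}{\operatorname{dp-rk}}
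\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}

\title[Infinitesimal subgroups of interpretable groups]{A short construction of infinitesimal subgroups of groups interpretable in valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halevi, Hasson and Peterzil proved that an infinite group interpretable in a $V$-minimal, power bounded $T$-convex or $p$-adically closed field has, modulo a finite normal subgroup, an infinite type-definable subgroup living in one of the sorts $K$, $\bk$, $\Gamma$, $K/\CO$, and additive in the last two cases. We give a short proof. The subgroup is the intersection of the sets $X^{-1}X$, for $X$ of maximal dimension over the given sort. Local linearity of the $p$-adic sort $K/\CO$ is obtained by overspill from its torsion, with no analysis. We also recover their theorem that such groups have unbounded exponent, and are abelian-by-finite when dp-minimal.
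\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\CK=(K,v,\dots)$ is a valued field of characteristic $0$ of one of three kinds: (i) a $V$-minimal field, (ii) a $T$-convex expansion of a power bounded o-minimal field, or (iii) a pure $p$-adically closed field, of any finite $p$-rank. Its \emph{distinguished sorts} are $K$, the residue field $\bk$ if it is infinite, the value group $\Gamma$, and the quotient $K/\CO$ by the valuation ring. An interpretable set is \emph{strongly internal} to a sort $D$ if it injects definably into some $D^m$, and \emph{locally strongly internal} to $D$ if some infinite definable subset of it does. Our purpose is to give a simpler proof of the main theorem of Halevi, Hasson and Peterzil \cite{Gps}.

\begin{theorem}[Section \ref{S:main} and the Appendix]\label{T:main}
Let $G$ be an infinite group interpretable in $\CK$. There is a finite normal subgroup $N$ such that $G/N$ is locally strongly internal to at least one distinguished sort. For each sort $D$ with this property, $G/N$ has an infinite type-definable subgroup $\nu_D$ as follows.
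\begin{enumerate}
\item For $D=K$ and $D=\bk$, it is definably isomorphic to a type-definable group concentrated on some $D^m$.
\item For $D=\Gamma$, it is definably isomorphic to a type-definable subgroup of some $(\Gamma^m,+)$.
\item For $D=K/\CO$, it is concentrated on a definable subgroup $H\le G/N$ which is definably isomorphic to a subgroup of some $((K/\CO)^m,+)$.
\end{enumerate}
\end{theorem}

A type-definable subgroup is here a partial type over $\CK$ that defines a subgroup in every elementary extension. It is infinite if one of these subgroups is. The main application in \cite{Gps} follows as well.

\begin{theorem}[Section \ref{S:main}]\label{T:exp}
An infinite group interpretable in $\CK$ has unbounded exponent. If it is dp-minimal, it is abelian-by-finite.
\end{theorem}

\begin{remark}
The proofs in \cite[\S7]{Gps} are given for sufficiently saturated $\CK$, and the body of this paper makes the same assumption. In that setting we also recover the dp-rank, minimality and invariance of $\nu_D$ (Theorem \ref{T:sat}). The Appendix removes the saturation assumption from Theorem \ref{T:main}.
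\end{remark}

Here is the strategy. Fix $D$ and let $n$ be maximal such that some element of $G$ is interalgebraic with an independent $n$-tuple from $D$. Call a definable subset of $G$ \emph{large} if it contains such an element. Three observations replace most of the machinery of \cite{Gps}.

\begin{itemize}
\item If $D$ is unstable and $X,Y$ are large, then $xZ^{-1}Z\sub X$ for some $x\in X$ and some large $Z\sub Y$ (Proposition \ref{P:absorb}). This one inclusion shows that the sets $X^{-1}X$ intersect in a group. No base point or chart is chosen, so the group is canonical by definition. This replaces the theory of $D$-sets, $D$-groups and infinitesimal vicinities, with its parallel ``almost'' version.
\item For $D=\Gamma$ or $K/\CO$, a chart $h$ satisfies Pexider's equation $h(xy)=\alpha(x)+\beta(y)$ on a product of large sets. A translate of $h$ is then a local homomorphism (Proposition \ref{P:linear}). This replaces the four-step factorisation of $xy^{-1}z$ in \cite[\S5.1]{Gps}.
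\item In the $p$-adic sort $K/\CO$, adding a torsion element does not change the type of a generic point. This forces definable functions to be affine on the coset of the torsion subgroup through that point, and hence on an infinite ball (Proposition \ref{P:affine}). This replaces \cite[\S3.2]{Gps}, which lifts functions to $K$ and uses Taylor estimates in mixed characteristic.
\end{itemize}

No result of \cite{Gps} or its sequels is used. Besides standard facts, we quote two results of the earlier paper \cite{VF} on fields, Facts \ref{F:reduction} and \ref{F:KO} below. Neither concerns groups, and both are also quoted in \cite{Gps}.

\subsection{Previous work}
The groups $\nu_D$ are studied further in \cite{SSG} and \cite{Inf}. The latter streamlines their construction and shows that $N$ is needed only for the $p$-adic sort $K/\CO$, but it relies on the local analysis and the main theorems of \cite{Gps}.

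Several of our ingredients have earlier sources. Difference sets were used as basic neighbourhoods by Johnson for dp-minimal fields \cite{JohnDp}; see \cite{JohnT} for canonical topologies on definable groups in t-minimal theories. That $\nu_D$ concentrates on sets $X^{-1}X$ appears in \cite[\S5.3]{Gps}, as a consequence of the construction. Our grids come from Johnson's broad sets \cite{JohnFin}. Proposition \ref{P:open} and Lemma \ref{L:INP} are known for dp-minimal uniformities \cite{SW,VF} and for the $p$-adic sorts \cite{Gps}, and the second is the independent neighbourhood property of \cite{CH}. We give one proof for all sorts. Lemma \ref{L:key}, the minimisation of finite fibres, and the argument of Section \ref{S:sm} are adapted from \cite{Gps}, where the passage to a finite quotient is traced to \cite[Lemma 2.25]{HR}. Proposition \ref{P:torsion} combines a Weil-style argument, as in \cite{Pi,Ma}, with the idea of differentiating the power map, which \cite{Gps} credits to Starchenko.

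\subsection{Structure of the paper}
Section \ref{S:background} lists the quoted facts and Section \ref{S:local} treats generic points of $D^n$. Section \ref{S:large} introduces large sets and produces $N$. The group $\nu_D$ is built in Section \ref{S:inf} for unstable $D$, and in Section \ref{S:sm} for the strongly minimal residue field. Section \ref{S:main} assembles the results.

\section{Background and preliminaries}\label{S:background}

\subsection{Conventions}
\textbf{Until the Appendix, $\CK$ is a monster model.} We work in $\CK^{eq}$. Definable means definable with parameters, and parameter sets $A,A',\dots$ are small. We use freely that dp-rank is subadditive, that it is invariant under interalgebraicity, and that $\dpr(X)=\max_{x\in X}\dpr(x/A)$ for $A$-definable $X$ of finite dp-rank \cite[Chapter 4]{SiBook}.

\subsection{The distinguished sorts}
The first fact collects standard properties of the three settings. For (1) and (2) see \cite[\S2.3]{VF} and \cite{HK,vdD,Cl}. Items (3) and (4) hold in all $1$-h-minimal fields, and these include ours \cite{CHR,CHRV}.

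\begin{fact}\label{F:basic}
\begin{enumerate}
\item $\CK$ is dp-minimal. Hence so is each distinguished sort, and every definable set has finite dp-rank.
\item $\Gamma$ and $\bk$ are stably embedded. The group $\Gamma$ is a pure ordered vector space in cases (i) and (ii), and a pure $\Zz$-group in case (iii). In particular, definable functions $\Gamma^n\to\Gamma$ are piecewise affine, with finitely many definable pieces. The field $\bk$ is a pure algebraically closed field of characteristic $0$ in case (i), o-minimal in case (ii), and finite in case (iii).
\item For each definable $X\sub K$ there are a finite non-empty $C\sub K$ and an integer $k\ge1$ such that, if $v(x-x')>v(x-c)+v(k)$ for all $c\in C$, then $x\in X\Leftrightarrow x'\in X$.
\item A definable function from a non-empty open subset of $K^n$ to $K$ is differentiable on a non-empty open subset. By o-minimality the same holds for $\bk$ in case (ii).
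\end{enumerate}
\end{fact}

Item (4) is not needed for Theorem \ref{T:main}. A \emph{finite correspondence} between $X$ and $Y$ is a definable subset of $X\times Y$ whose two projections are onto and finite-to-one.

\begin{fact}[{\cite[Proposition 5.5 and \S7]{VF}}]\label{F:reduction}
Every infinite definable set has an infinite definable subset in finite correspondence with a subset of a distinguished sort.
\end{fact}

By the \emph{unstable sorts} we mean the distinguished sorts other than $\bk$ in case (i). Each unstable sort $(D,+)$ has a group topology, with the following basis $\CB$ of neighbourhoods of $0$:
\begin{itemize}
\item for $K$, the balls around $0$;
\item for an o-minimal $\bk$ or $\Gamma$, the intervals $(-r,r)$, $r>0$;
\item for a $\Zz$-group $\Gamma$, the sets $k\Gamma\cap(-\gamma,\gamma)$, where $k\ge1$ is an integer and $\gamma>\Zz$;
\item for $K/\CO$, the subgroups $B_\gamma=\{x:v(x)\ge-\gamma\}/\CO$, where $\gamma>0$ in cases (i) and (ii), and $\gamma>\Zz$ in case (iii).
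\end{itemize}
The members of $\CB$ are infinite, symmetric and definable, and we identify them with their codes. Automorphisms of $\CK$ permute $\CB$. A \emph{box} is a set $a+B^n$ with $B\in\CB$.

In all cases $\bigcap\CB$ is the torsion subgroup $\Dt$, which is trivial except for $K/\CO$ in case (iii). Multiplication by an integer $k\geq 1$ has finite kernel on $D$, so $\Dt\sub\acl(\emptyset)$. \textbf{We assume that all parameter sets contain $\Dt$.}

\begin{fact}[{\cite[Proposition 6.16 and \S6.3]{VF}}]\label{F:KO}
In cases (i) and (ii), a definable function from a non-empty open subset of $(K/\CO)^n$ to $K/\CO$ is, on some non-empty open subset, an additive homomorphism plus a constant.
\end{fact}

\section{Local analysis in the distinguished sorts}\label{S:local}

Let $D$ be a distinguished sort.

\subsection{Generic tuples}
A tuple $a\in D^n$ is \emph{generic over $A$} if no $a_i$ is algebraic over $A$ and the other entries. A \emph{grid} is a product of $n$ countably infinite subsets of $D$. Every box contains a grid.

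\begin{lemma}\label{L:grid}
If $P\sub D^n$ is type-definable over a small set and contains a grid, then for every $A$ it contains a tuple generic over $A$.
\end{lemma}
\begin{proof}
A non-generic tuple lies in an $A$-definable set which, for some $i$ and $k$, meets every line parallel to the $i$-th axis in at most $k$ points. Such a set contains at most $kr^{n-1}$ of the $r^n$ points of a finite subgrid of side $r$. So finitely many such sets cannot cover $P$. Apply compactness.
\end{proof}

\begin{lemma}\label{L:unary}
Let $D$ be unstable.
\begin{enumerate}
\item The intersection of countably many $\aut(\CK)$-conjugates of a member of $\CB$ contains a member of $\CB$.
\item If $X\sub D$ is $A$-definable and $b\in X\setminus\acl(A)$, then $b$ is interior to $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from saturation. Note that in a $\Zz$-group conjugate sets have the same modulus $k$.

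(2) Choose a small model $\CM=\CM^{eq}$ containing $A$ but not $b$. For $\bk$ and $\Gamma$, the set $X$ is a Boolean combination of intervals with endpoints in $\CM$ and, in a $\Zz$-group, congruence classes. The point $b$ differs from the endpoints, by a non-standard amount in a $\Zz$-group, so the claim follows.

For $K$ and $K/\CO$, apply Fact \ref{F:basic}(3) to $X$, respectively to its preimage in $K$. By elementarity we may take $C\sub\CM$, which settles the case of $K$. If $b=\beta+\CO$, then $b-(c+\CO)\notin\Dt$ for $c\in C$. So $\delta=\max_{c\in C}v(\beta-c)+v(k)$ is negative, and in case (iii) it is below $\Zz$. Hence $\{x:v(x-\beta)>\delta\}/\CO$ is a neighbourhood of $b$, and it is contained in $X$.
\end{proof}

\begin{proposition}\label{P:open}
Let $D$ be unstable and $a\in D^n$ generic over $A$.
\begin{enumerate}
\item $a$ is interior to every $A$-definable set containing it.
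\item Every $B_0\in\CB$ contains some $B\in\CB$ such that $a$ is generic over $AB$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.

(1) Let $a=(a',b)\in X$, with $b\in D$. By Lemma \ref{L:unary}(2), the fibre $X_{a'}$ contains $b+B$ for some $B\in\CB$. As $a'$ is generic over $Ab$, by (2) for $n-1$ we may assume that it is generic over $AbB$. By (1) for $n-1$, the set $\{u:b+B\sub X_u\}$ is a neighbourhood of $a'$.

(2) By (1) and compactness, $\tp(a/A)$ contains a grid $I$. For $u\in I$ choose $B_u$ with $(u,B_u)\equiv_A(a,B_0)$. By Lemma \ref{L:unary}(1), some $B\in\CB$ lies in all the $B_u$. The type-definable set
\[\{u:\text{there is }B'\supseteq B\text{ with }(u,B')\equiv_A(a,B_0)\}\]
contains $I$, so it contains some $u$ generic over $AB$, with a witness $B'$. An automorphism over $A$ sending $(u,B')$ to $(a,B_0)$ sends $B$ to the required set.
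\end{proof}

\begin{corollary}\label{C:generic}
Let $D$ be any distinguished sort.
\begin{enumerate}
\item A tuple $a\in D^n$ is generic over $A$ if and only if $\tp(a/A)$ contains a grid, if and only if $\dpr(a/A)=n$.
\item If $a$ is generic over $A$, and $P\sub D^m$ is type-definable over $A$ and contains a grid, then $(a,b)$ is generic over $A$ for some $b\in P$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The type of a generic tuple contains a grid, by Proposition \ref{P:open}(1), or by uniqueness of the generic type when $D$ is strongly minimal. On a grid the formulas $x_i=y$ form an ict-pattern of depth $n$. A non-generic tuple has dp-rank less than $n$, by subadditivity.

(2) Apply Lemma \ref{L:grid} to $\tp(a/A)\times P$, and move the first component back to $a$ by an automorphism over $A$.
\end{proof}

\subsection{Independent neighbourhoods}
\textbf{For the rest of this section $D$ is unstable.}

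\begin{lemma}\label{L:INP}
Let $a\in D^n$ be generic over $A$, let $c\in D^m$ be algebraic over $Aa$, and let $U$ be a neighbourhood of $c$. Then there are $A'\supseteq A$, over which $a$ is generic, and an $A'$-definable box $W$ with $c\in W\sub U$.
\end{lemma}
\begin{proof}
By Proposition \ref{P:open}(2), choose $B\in\CB$ with $c+B^m+B^m\sub U$ and $a$ generic over $AB$. Choose $d\in B^m$ with $(a,d)$ generic over $AB$. The tuple $(a,c+d)$ is interalgebraic with $(a,d)$, so it is generic over $AB$ too, by Corollary \ref{C:generic}(1). Take $A'=A\cup\{B,c+d\}$ and $W=c+d+B^m$.
\end{proof}

\begin{corollary}\label{C:section}
Let $a$ and $c$ be as above, and let $z$ be any element with $c\in\acl(Az)$. Then there are $A'\supseteq A$, over which $a$ is generic, and an integer $k\ge1$ with $kc\in\dcl(A'z)$. If $\Dt=0$ we may take $k=1$.
\end{corollary}
\begin{proof}
Let $E$ be the finite set of conjugates of $c$ over $Az$. Choose a neighbourhood $U$ of $c$ with $E\cap U\sub c+\Dt^m$, and take $A'$ and $W$ as in the lemma. For a suitable $k$, the $A'z$-definable set $k(E\cap W)$ is $\{kc\}$.
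\end{proof}

\subsection{Definable functions in $\Gamma$ and $K/\CO$}

\begin{proposition}\label{P:affine}
Let $D$ be $\Gamma$ or $K/\CO$, let $\phi$ be an $A$-definable partial function from $D^n$ to $D$, and let $a\in\dom\phi$ be generic over $A$. Then for all $s,t$ in some neighbourhood of $0$,
\begin{equation}\label{E:affine}
\phi(a+s+t)-\phi(a+s)=\phi(a+t)-\phi(a).
\end{equation}
\end{proposition}
\begin{proof}
Suppose first that $D=K/\CO$ in case (iii), and let $s,t\in\Dt^n$. The point $a+t$ lies in every neighbourhood of $a$. So by Proposition \ref{P:open}(1), $a+t\equiv_{A'}a$ whenever $a$ is generic over $A'$. By Lemma \ref{L:INP} with $c=\phi(a)$, it follows that $\phi(a+t)$ lies in every neighbourhood of $\phi(a)$. Thus $\phi(a+t)-\phi(a)\in\Dt\sub A$. As $a+s\equiv_Aa$, this gives \eqref{E:affine}. The definable set of $\gamma$ such that \eqref{E:affine} holds for all $s,t\in B_\gamma^n$ therefore contains all positive integers. By saturation it contains some $\gamma>\Zz$.

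For $K/\CO$ in cases (i) and (ii), $\CB$ is a definable family. So the set of points of $\dom\phi$ where the conclusion fails is $A$-definable. It has empty interior by Fact \ref{F:KO}, and hence does not contain $a$.

For $\Gamma$, choose $a'\equiv_Aa$ generic over the parameters defining the affine pieces of $\phi$. Then $a'$ is interior to its piece. So the conclusion holds at $a'$, and therefore at $a$.
\end{proof}

\section{Large subsets of a group}\label{S:large}

\textbf{From now on $G$ is an infinite $A_0$-definable group, and all parameter sets contain $A_0$.} In this section $D$ is any distinguished sort.

\subsection{Generic points and large sets}
We say that $x\in G$ has \emph{coordinates} $a\in D^r$ over $A$ if $a$ is generic over $A$ and $\acl(Ax)=\acl(Aa)$. Then $r=\dpr(x/A)\le\dpr(G)$. If $x$ is interalgebraic over $A$ with a tuple $c$ from $D$, then a minimal subtuple $a$ of $c$ with $c\in\acl(Aa)$ gives coordinates for $x$.

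\begin{definition}
Let $n=n_D$ be the largest $r$ that occurs, as $x$ and $A$ vary.
\begin{enumerate}
\item An element of $G$ is \emph{generic over $A$} if it has coordinates in $D^n$ over $A$.
\item A pair $(x,y)$ of such elements is \emph{generic over $A$} if $\dpr(x,y/A)=2n$. Equivalently, their coordinates together form a generic tuple.
\item A set $X\sub G$ is \emph{large} (or \emph{$D$-large}) if, for some $A$, it is $A$-definable and contains an element generic over $A$.
\end{enumerate}
\end{definition}

\begin{remark}\label{R:large}
\begin{enumerate}
\item By Lemma \ref{L:grid} and Corollary \ref{C:generic}, the set $A$ in (3) can be enlarged at will, and a product of two large sets contains a generic pair over any sufficiently big $A$.
\item Largeness is preserved by definable supersets, by definable permutations of $G$, and by $\aut(\CK/A_0)$.
\item If $X\sub G$ is in finite correspondence with a subset of $D^m$, then all its elements have coordinates. So $\dpr(X)\le n$, with equality if and only if $X$ is large. In particular $n_D>0$ for some $D$, by Fact \ref{F:reduction}.
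\item Passing to a quotient by a finite normal subgroup does not change $n_D$, and sends large sets to large sets.
\end{enumerate}
\end{remark}

We only consider sorts with $n_D>0$, so large sets are infinite. The next lemma is where the maximality of $n$ is used.

\begin{lemma}\label{L:key}
If $(x,y)$ is generic over $A$ and $g=xy^{-1}$, then $y$ is generic over $Ag$.
\end{lemma}
\begin{proof}
Let $a,b$ be coordinates of $x,y$. Suppose that $b_i\in\acl(Agb')$, where $b'$ is $b$ with $b_i$ removed. Then $y$ and $x=gy$ are algebraic over $Agb'$. So $g$ has coordinates $(a,b_i)\in D^{n+1}$ over $Ab'$, which is impossible.
\end{proof}

\subsection{The finite normal subgroup}

\begin{proposition}\label{P:N}
There is an $A_0$-definable finite normal subgroup $N$ of $G$ such that, for every $D$ with $n_D>0$, some $D$-large subset of $G/N$ is strongly internal to $D$.
\end{proposition}
\begin{proof}
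We first treat a single sort. Let $x$ be generic over $A$, with coordinates $a$. After enlarging $A$, some tuple from $D$ that is interalgebraic with $a$ lies in $\dcl(Ax)$. For unstable $D$ take $ka$, by Corollary \ref{C:section}. Otherwise take a tuple in the field $\bk$ coding the finite set of conjugates of $a$ over $Ax$. By compactness, there are a large $X$ and a definable $h:X\to D^m$ whose fibres have size at most some $d$. Choose $d$ least possible, as $X$, $h$ and $m$ vary, and call the pairs $(X,h)$ attaining it \emph{optimal}.

Let $(X,h)$ and $(Y,h')$ be optimal and defined over $A$, and let $(x,y)\in X\times Y$ be generic over $A$. Let $E$ be the fibre of $h$ through $x$, let $F$ be the fibre of $h'$ through $y$, and put $g=xy^{-1}$. Consider the map $w\mapsto(h'(w),h(gw))$ on $Y\cap g^{-1}X$. Its fibre through $y$ is $F\cap g^{-1}E$. The union of its fibres of size less than $d$ is $Ag$-definable and is not large, so by Lemma \ref{L:key} it does not contain $y$. Hence $F=g^{-1}E$, that is,
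\begin{equation}\label{E:fibres}
x^{-1}E=y^{-1}F.
\end{equation}

Put $N=y^{-1}F$. Every element of $E=xN$ is interalgebraic with $x$, so it can replace $x$ in \eqref{E:fibres}. Thus $u^{-1}N=N$ for all $u\in N$, and $N$ is a subgroup. The union $X_0$ of those fibres of $h$ that are left cosets of $N$ is $Ay$-definable and contains $x$, so it is large. By \eqref{E:fibres}, at most one subgroup has the property that all fibres of some optimal pair are its left cosets. So $N$ is invariant under conjugation and under $\aut(\CK/A_0)$. Finally, $h$ induces an injection on the large set $X_0/N$.

Now take such quotients successively for all the sorts, leaving $K/\CO$ to the end. It remains to check that, for $D\ne K/\CO$, the conclusion survives a further finite quotient $x\mapsto\bar x$. For strongly minimal $\bk$ this follows from elimination of imaginaries. Otherwise $\Dt=0$. Let $x$ be generic in a large set with an injection $h$ into $D^m$. By Corollary \ref{C:section}, after enlarging the parameters, $h(x)$ and $\bar x$ are interdefinable and $\bar x$ is still generic. We conclude by compactness.
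\end{proof}

\section{Infinitesimal groups}\label{S:inf}

\textbf{In this section $D$ is unstable, $n=n_D>0$, and $G$ has been replaced by $G/N$.}

\subsection{The group $\nu_D$}
Let $y\in G$ be generic over $A$, with coordinates $b$. Call $y$ \emph{settled} over $A$ if $\tp(y/Ab)\vdash\tp(y/A'b)$ for every $A'\supseteq A$ over which $y$ is generic. We can always arrange this by enlarging $A$ so as to minimise the number of conjugates of $y$ over $Ab$. It then persists under any enlargement keeping $y$ generic. A \emph{good pair} over $A$ is a generic pair $(x,y)$ with $y$ settled. Choosing $y$ first and then applying Corollary \ref{C:generic}(2), we see that a product of two large sets contains a good pair over some $A$ containing any prescribed parameters.

\begin{lemma}\label{L:shrink}
Let $(x,y)$ be a good pair over $A$.
\begin{enumerate}
\item Suppose that $y\in Z\sub G$, where $Z$ is definable over some $A_1\supseteq A$ over which $y$ is generic. Then there are $A'\supseteq A$, over which $(x,y)$ is generic, and an $A'$-definable $Z'$ with $y\in Z'\sub Z$.
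\item Every $A$-definable $R\sub G^2$ containing $(x,y)$ contains a product of two large sets.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a,b$ be the coordinates. Let $(S_u)_{u\in D^n}$ be an $A$-definable family of subsets of $G$ such that $S_b$ is the set of conjugates of $y$ over $Ab$. Since $y$ is settled, $S_b\sub Z$. So $\{u:S_u\sub Z\}$ is a neighbourhood of $b$, by Proposition \ref{P:open}(1). Apply Lemma \ref{L:INP} to the generic tuple $(a,b)$ and this neighbourhood of $b$, and put $Z'=\bigcup_{u\in W}S_u$.

(2) Apply (1) to the fibre $Z=R_x$, with $A_1=Ax$. The sets $\{w:Z'\sub R_w\}$ and $Z'$ are $A'$-definable and contain $x$ and $y$ respectively, so they are large.
\end{proof}

\begin{proposition}\label{P:absorb}
Let $X,Y\sub G$ be $A$-definable and $(x,y)\in X\times Y$ a good pair over $A$. Then $xZ^{-1}Z\sub X$ for some large $Z\sub Y$.
\end{proposition}
\begin{proof}
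Let $g=xy^{-1}$. Then $y\in g^{-1}X$, and $y$ is generic over $Ag$ by Lemma \ref{L:key}. Lemma \ref{L:shrink}(1) gives $A'$ and an $A'$-definable $Z'\ni y$ with $xy^{-1}Z'\sub X$. Put
\[Z=\{w\in Y\cap Z':xw^{-1}Z'\sub X\}.\]
This set is $A'x$-definable and contains $y$, so it is large. Clearly $xZ^{-1}Z\sub X$.
\end{proof}

Let $\CV=\{X^{-1}X:X\sub G\text{ large}\}$, and let $\nu_D$ be $\CV$ regarded as a partial type over $\CK$.

\begin{corollary}\label{C:nu}
$\CV$ is a neighbourhood basis at $e$ for a group topology on $G$, possibly not Hausdorff, in which large sets have non-empty interior. The type $\nu_D$ is an infinite type-definable subgroup.
\end{corollary}
\begin{proof}
Given large $X$ and $Y$, take $x$ and $Z$ as in the proposition, and put $V=Z^{-1}Z$. Then $xV\sub X$ and $V\sub Y^{-1}Y$, and
\[V\sub VV=(xV)^{-1}(xV)\sub X^{-1}X.\]
Moreover, the members of $\CV$ are symmetric and large, and $\CV$ is closed under conjugation.
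\end{proof}

\begin{lemma}\label{L:chart}
There are $V\in\CV$ and a definable injection $h:V\to D^m$ whose first $n$ components form a finite-to-one map $\pi$. If $\Dt=0$ we may take $m=n$. For every large $X\sub V$, the set $\pi(X)$ has non-empty interior.
\end{lemma}
\begin{proof}
By Proposition \ref{P:N}, some generic $x$ is interdefinable with a tuple $c\in D^m$. We may assume that the first $n$ entries of $c$ are coordinates $a$ of $x$. If $\Dt=0$, Corollary \ref{C:section} lets us assume that $c\in\dcl(Aa)$, and we replace $c$ by $a$. Compactness gives the required map on a large set, and a translate of that set contains some $V\in\CV$. Finally, $\pi$ sends a generic element of $X$ to an $n$-tuple of dp-rank $n$, which is interior to $\pi(X)$ by Proposition \ref{P:open}(1).
\end{proof}

We fix such $V$, $h$ and $\pi$, and also $V_0\in\CV$ with $V_0V_0\sub V$.

\subsection{The case of $\Gamma$ and $K/\CO$}

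\begin{proposition}\label{P:linear}
Let $D$ be $\Gamma$ or $K/\CO$. There are $U\in\CV$ and a definable injection $\lambda:UU\to D^m$ such that $\lambda(uw)=\lambda(u)+\lambda(w)$ for all $u,w\in U$. If $D=K/\CO$, then $U$ contains a subgroup $H\in\CV$.
\end{proposition}
\begin{proof}
Say that a function \emph{splits} on a product of two sets if it has the form $\alpha(x)+\beta(y)$ there. We first show that $F(x,y)=h(xy)$ splits on a product of large subsets of $V_0$.

Let $(x,y)\in V_0\times V_0$ be a good pair over a set $A$ defining all the data. Then $(a,b)=(\pi x,\pi y)$ is generic and $F(x,y)\in\acl(Aab)$. By Corollary \ref{C:section}, after enlarging $A$ we have $kF(x,y)=\phi(a,b)$ for some $k\ge1$ and some $A$-definable $\phi$. Proposition \ref{P:affine}, with increments $(s,0)$ and $(0,t)$, shows that $\phi$ splits on a box $W$ containing $(a,b)$. By Lemma \ref{L:INP} we may assume that $W$ is $A$-definable. Apply Lemma \ref{L:shrink}(2) to
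\[\{(x',y')\in V_0\times V_0:(\pi x',\pi y')\in W\text{ and }kF(x',y')=\phi(\pi x',\pi y')\}.\]
We obtain large $X,Y$ such that $kF$ splits on $X\times Y$. For a fixed $(x_0,y_0)\in X\times Y$, the function
\[F(x',y')-F(x',y_0)-F(x_0,y')+F(x_0,y_0)\]
on $X\times Y$ then takes values in $\Dt^m$. Its level set through a good pair needs no new parameters, so it contains a product of large sets, by Lemma \ref{L:shrink}(2). Shrinking $X$ and $Y$, we may thus assume that $F$ itself splits on $X\times Y$.

By Corollary \ref{C:nu}, choose new $x,y$, and $U\in\CV$, with $xU\sub X$ and $Uy\sub Y$. Define $\lambda(u)=h(xuy)-h(xy)$ for $u\in UU$. This map is injective, and for $u,w\in U$ splitting gives
\[\lambda(uw)=F(xu,wy)-F(x,y)=F(xu,y)+F(x,wy)-2F(x,y)=\lambda(u)+\lambda(w).\]

Let $\theta$ be the finite-to-one map formed by the first $n$ components of $\lambda$. If $U'\in\CV$ lies in $U$, then $\theta(U')$ is a neighbourhood of $0$. Indeed, take $U''\in\CV$ with $U''U''\sub U'$. Then $\theta(U')\supseteq\theta(U'')-\theta(U'')$, and $\theta(U'')$ has non-empty interior by Lemma \ref{L:chart}.

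Now let $D=K/\CO$. Shrink $U$ so that the finite set $U\cap\theta^{-1}(0)$ is as small as possible. This set then lies in every member of $\CV$. Choose $U_1\in\CV$ whose five-fold products lie in $U$, and a subgroup $B\in\CB$ with $B^n\sub\theta(U_1)$. Put
\[H=\{u\in U_1U_1:\theta(u)\in B^n\}.\]
It is symmetric. Given $u,u'\in H$, choose $w\in U_1$ with $\theta(w)=\theta(u)+\theta(u')$. Then $w^{-1}uu'\in U\cap\theta^{-1}(0)\sub U_1$, so $uu'\in H$. Thus $H$ is a subgroup. It is large because $\theta(H)=B^n$, and so $H=H^{-1}H\in\CV$.
\end{proof}

\subsection{The case of a field}
The next result is needed only for Theorem \ref{T:exp}.

\begin{proposition}\label{P:torsion}
If $D$ is $K$, or $\bk$ in case (ii), then $\nu_D$ is torsion-free.
\end{proposition}
\begin{proof}
Identify $V$ with $h(V)\sub D^n$. Let $(x,y)\in V_0\times V_0$ be generic and put $z=xy$. The tuples $(x,y)$, $(z,y)$ and $(x,z)$ are interdefinable, so they are all generic in $D^{2n}$. By Proposition \ref{P:open}(1) and Fact \ref{F:basic}(4), the maps $st$, $st^{-1}$ and $s^{-1}t$ take values in $V$ near these three points respectively, and are differentiable at them. Hence
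\[s*t=sz^{-1}t=(sy^{-1})(x^{-1}t)\]
is differentiable at $(z,z)$. This is a group law with identity $z$, so its differential there is $(s,t)\mapsto s+t$. For $k\geq 1$, the $k$-th $*$-power map therefore has the invertible differential $k\cdot\mathrm{Id}$ at $z$. So $z$ has a neighbourhood $W\sub V$ in $D^n$ such that $u^k\ne e$ for all $u\in z^{-1}W\setminus\{e\}$.

By Lemma \ref{L:INP} we may replace $W$ by a smaller box containing $z$, defined over parameters over which $(z,y)$ is generic. This pair is good, since $y$ serves as its own coordinates. By Proposition \ref{P:absorb}, $\nu_D\vdash z^{-1}W$.
\end{proof}

\section{The case of a strongly minimal residue field}\label{S:sm}

\textbf{Here $D=\bk$ in case (i), $n=n_D>0$, and $G$ has been replaced by $G/N$.} Define $\CV$ and $\nu_D$ as before. By stable embeddedness and elimination of imaginaries, the sets strongly internal to $\bk$ are closed under products and definable images. On such sets Morley rank equals dp-rank and is definable in families.

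\begin{proposition}\label{P:sm}
The type $\nu_D$ is equivalent to a definable subgroup $H$ of Morley rank $n$ that is strongly internal to $\bk$.
\end{proposition}
\begin{proof}
By Proposition \ref{P:N} there is a strongly internal $X\sub G$ of Morley rank $n$ and degree $1$. The sets $XX$ and $XX^{-1}$ are strongly internal, so they have rank $n$ by Remark \ref{R:large}(3). The set $S=\{g:\mr(gX\cap X)=n\}$ is a definable subgroup contained in $XX^{-1}$. The translates $xX$, for $x\in X$, lie in $XX$, so there are only finitely many of them up to sets of smaller rank. Thus finitely many left cosets of $S$ cover $X$, and $\mr(S)=n$.

Let $H$ be the connected component of $S$. It is large, so $H=H^{-1}H\in\CV$. Given a large $Y$, take a generic pair $(y,x)\in Y\times H$. By Lemma \ref{L:key}, the set $Z=H\cap xy^{-1}Y$ is large, so it has rank $n$. As $H$ is connected, $H=Z^{-1}Z\sub Y^{-1}Y$.
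\end{proof}

\section{The main theorems}\label{S:main}

\begin{theorem}\label{T:sat}
Let $N$ be as in Proposition \ref{P:N}. Then $G/N$ is locally strongly internal to $D$ exactly when $n_D>0$, and this happens for at least one $D$. For each such $D$,
\[\nu_D=\{X^{-1}X:X\sub G/N\text{ is $D$-large}\}\]
is an infinite type-definable subgroup as in Theorem \ref{T:main}. Moreover:
\begin{enumerate}
\item $\nu_D$ is invariant under $\aut(\CK/A_0)$ and under definable automorphisms of $G/N$.
\item $\dpr(\nu_D)=n_D$, and this is the maximal dp-rank of a definable subset of $G$ with a definable finite-to-one map to a power of $D$.
\item $\nu_D\vdash\mu$ for every type-definable subgroup $\mu$ of $G/N$ of dp-rank $n_D$ that is concentrated on a set strongly internal to $D$.
\item $\nu_D$ has unbounded exponent. It is torsion-free, except possibly for $\bk$ in case (i) and $K/\CO$ in case (iii).
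\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from Remark \ref{R:large} and Proposition \ref{P:N}. By Corollary \ref{C:nu}, Lemma \ref{L:chart} and Proposition \ref{P:sm}, $\nu_D$ is an infinite subgroup concentrated on a set strongly internal to $D$. Transporting the group law gives clause (1) of Theorem \ref{T:main}. Clauses (2) and (3) follow by restricting the map $\lambda$ of Proposition \ref{P:linear} to $\nu_D$ and to $H$.

(1) holds because these automorphisms preserve largeness.

(2) For strongly minimal $D$ the rank is given by Proposition \ref{P:sm}. Otherwise, by Lemma \ref{L:chart} and compactness, $\pi(\nu_D)$ contains a grid in an elementary extension, so $\dpr(\nu_D)=n_D$. The description of $n_D$ follows from Remark \ref{R:large}(3) and Proposition \ref{P:N}.

(3) If $\mu\vdash Y$, then by compactness $\mu\vdash X$ for some strongly internal $X$ with $X^{-1}X\sub Y$. By Remark \ref{R:large}(3), $X$ is large.

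(4) For the unstable fields, use Proposition \ref{P:torsion}. For $\Gamma$ and $K/\CO$, the group $\nu_D$ embeds in $(D^m,+)$. This group has finite $k$-torsion for each $k$, and no torsion if $\Dt=0$. In the remaining case $\nu_D$ is definably isomorphic to an infinite algebraic group in characteristic $0$ \cite[Theorem 4.13]{Po}, so it has unbounded exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exp}]
Both conclusions descend from elementary extensions, so we may work in the monster model. The first follows from Theorem \ref{T:sat}(4). For the second we argue as in \cite{Gps}. By \cite[Proposition 3.1]{Si}, a dp-minimal group has a definable abelian normal subgroup with quotient of bounded exponent. The quotient is interpretable, so it is finite by the first part.
\end{proof}

\begin{remark}
\begin{enumerate}
\item In case (ii) we have $\acl=\dcl$ in $\CK^{eq}$ \cite[Lemma 2.16]{Me}. So $d=1$ in the proof of Proposition \ref{P:N}, and $N$ is trivial.
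\item In case (iii), the proof of Theorem \ref{T:main} for a monster model used only Fact \ref{F:basic}(1)--(3) and Fact \ref{F:reduction}. These hold in every $P$-minimal field \cite{VF,Cl}, so neither Skolem functions nor $1$-h-minimality are required there.
\end{enumerate}
\end{remark}

\appendix
\section{Models that are not saturated}

Let $G$ be interpretable in an arbitrary model $\CK_0$. Take a monster model $\CK\succ\CK_0$ and put $A_0=\CK_0^{eq}$. The group $N$ is $A_0$-definable, and we replace $G$ by $G/N$. Local strong internality to $D$ in $\CK_0$ implies $n_D>0$. So, to prove Theorem \ref{T:main} for $\CK_0$, it suffices to fix $D$ with $n=n_D>0$ and to find the required subgroups and embeddings over $A_0$.

\subsection*{Case 1: $D$ is a field, or $\Gamma(\CK_0)\neq\Zz$}
We claim that an $A_0$-definable family of subsets of $G$ with a large member has a large member with parameter in $A_0$. A set is large exactly when some subset of it is in finite correspondence with a box in $D^n$, or with a non-empty Zariski open subset of $D^n$ if $D$ is strongly minimal. Once the formulas and the bounds on the fibres are fixed, this is a first-order condition on the parameters, apart from the requirement $\gamma>\Zz$ on the box for $\Gamma$ and $K/\CO$ in case (iii). There, the set of $\gamma$ for which the other conditions can be met is $A_0$-definable and has an element above $\Zz$. It is unbounded above or has a maximum, so it contains an element of $\Gamma(\CK_0)$ above $\Zz$. The claim follows.

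For large $A_0$-definable $X$ and $Y$, there is a large $Z$ with $Z^{-1}ZZ^{-1}Z\sub X^{-1}X\cap Y^{-1}Y$. By the claim, there is one over $A_0$. So the sets $X^{-1}X$, for $X$ large and $A_0$-definable, form an infinite type-definable subgroup. Likewise, the needed properties of $h$, $\lambda$ and $H$ are first-order: injectivity, additivity on some $Z^{-1}Z$, and being a subgroup containing $Z^{-1}Z$. By the claim these objects can be chosen over $A_0$, together with a large $Z$.

\subsection*{Case 2: $D$ is $\Gamma$ or $K/\CO$, and $\Gamma(\CK_0)=\Zz$}
We find an infinite subgroup, definable in $\CK_0$, that embeds definably in $(D^m,+)$. It serves as both $\nu_D$ and $H$. For $\gamma>0$, call a definable injection $\lambda$ from a set $P\sub G$ to $D^m$ a \emph{$\gamma$-chart} if the following holds.
\begin{itemize}
\item For $\Gamma$: $m=n$, $\lambda(P)=(-\gamma,\gamma)^n$, and $\lambda^{-1}(s+t)=\lambda^{-1}(s)\lambda^{-1}(t)$ whenever $s,t,s+t\in\lambda(P)$.
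\item For $K/\CO$: $P$ is a subgroup, $\lambda$ is a homomorphism, and its first $n$ components form a map $\theta$ with finite kernel and with image containing $B_\gamma^n$.
\end{itemize}
The proof of Proposition \ref{P:linear} provides a $\gamma$-chart with $\gamma>\Zz$. For $\Gamma$, restrict $\lambda$ to the preimage of a box around $0$ and divide by the modulus. Hence one $A_0$-definable family, with a fixed bound on the kernels, contains $\gamma$-charts for all positive integers $\gamma$. Since $\Gamma(\CK_0)=\Zz$, it contains them for all $\gamma>0$.

Let $t\in K^\times$ be a $k$-th power for every $k$, with $v(t)>\Zz$. By quantifier elimination $\tp(t/A_0)$ is definable. By definable Skolem functions \cite{vdDSk}, there is an $A_0t$-definable $v(t)$-chart $\lambda:P\to D^m$. The points of its graph that lie in $A_0$ then form a set definable in $\CK_0$. This set is a subgroup of $(G\times D^m)(\CK_0)$, since for $\Gamma$ we have $\Zz^n\sub\lambda(P)$. So it is the graph of an embedding, and it remains to show that it is infinite.

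Let $t'$ realise a coheir of $\tp(t/A_0)$ over $A_0t$, and let $\lambda':P'\to D^m$ be the corresponding chart. Then $\dcl(A_0t)\cap\dcl(A_0t')=A_0$. So it suffices to find infinitely many $g\in P\cap P'$ such that $\lambda(g)$ and $\lambda'(g)$ both lie in $A_0$. Each of $P$ and $P'$ contains a member of $\CV$, hence so does $P\cap P'$.

For $K/\CO$, the subgroup $\theta(P\cap P')$ has non-empty interior, so it contains $\Dt^n$. The infinitely many elements of $P\cap P'$ above $\Dt^n$ are torsion, so both charts send them into $\Dt^m$.

For $\Gamma$, the chart $\lambda$ sends neighbourhoods of $e$ to neighbourhoods of $0$, as in the proof of Proposition \ref{P:linear}. So $\lambda'\circ\lambda^{-1}$ is defined and additive near $0$. Being piecewise affine, it is given near $0$ by a rational matrix, and so it sends $k\Zz^n$ into $\Zz^n$ for some $k\ge1$. The elements of $\lambda^{-1}(k\Zz^n)$ are as required. \qed

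\end{document}
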